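\documentclass[prd,preprint,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\bb}{{\bf b}}

\begin{document}

\title{The cat's ears contribution to two-photon exchange in elastic electron-nucleon scattering at large momentum transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the part of two-photon exchange in which one photon strikes the active quark and the other couples to a spectator. These ``cat's ears'' are omitted in the handbag approximation, and in QCD factorization they have been carried as two unknown functions of energy and momentum transfer. We show that at leading power both functions are determined by the nucleon's light-front wave functions. The absorptive part is the form factor overlap weighted with the logarithm of the distance between quark and spectator, and a sum rule in the skewness gives the real part. This completes the helicity-conserving soft-spectator amplitude, with no dependence on a scale separating soft from hard photons. For wave functions with Drell-Yan-West endpoint scaling and a convergent overlap, the cat's ears correction to the cross section is one number times $\ln(s/|u|)$. It is comparable to the same-quark term. For the proton both are positive, so the leading-power soft-spectator mechanism does not supply the slope needed to reconcile the Rosenbluth and polarization measurements.
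\end{abstract}
\maketitle

\section{Introduction}

The ratio $G_E/G_M$ of the proton form factors can be obtained from the slope of the unpolarized cross section in the photon polarization parameter $\varepsilon$, or from the polarization of the recoiling proton. At momentum transfers $Q^2$ of several GeV$^2$ the two methods disagree~\cite{data}. A two-photon exchange correction that rises with $\varepsilon$ by several percent would account for the difference~\cite{GV03}. Calculations with hadronic intermediate states~\cite{hadronic,BK08} include the nucleon and a number of resonances. At large $Q^2$ many more states contribute, and one needs a description in terms of quarks.

Such a description was given by Afanasev, Brodsky, Carlson, Chen, and Vanderhaeghen~\cite{ABCCV}. They embedded the electron-quark box diagrams in the nucleon using generalized parton distributions (GPD's), and obtained a substantial part of the required slope. Both photons couple to the same quark in that calculation. Of the diagrams with photons on different quarks, the cat's ears, only the infrared part was kept, and the remainder was left as an open problem.

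The later work uses QCD factorization. The hard-spectator contribution, in which all three valence quarks scatter at short distance, was calculated in Refs.~\cite{hardspec}. Kivel and Vanderhaeghen~\cite{KV13} then gave the full leading-power decomposition in soft-collinear effective theory. Their formula has two soft-spectator terms. In the first, both photons are hard and hit the active quark. In the second, one photon is soft and resolves the structure of the nucleon. This term contains the cat's ears and is not power suppressed. It is described by two functions $g_1$ and $g_3$ of angle and $Q^2$, which Ref.~\cite{KV13} identifies as its main unknown and estimates in a hadronic model. To our knowledge they have not been related to any other quantity since.

The difficulty is that the nucleon evolves between the absorption of the two photons, so the amplitude seems to require its whole excitation spectrum. We show that the ground state is enough. For a soft photon the incoming and outgoing electron lines contribute separately, and each defines a light front. The discontinuity of each contribution is a matrix element at a single light-front time. It is therefore an overlap of the same wave functions that give the GPD's, with no energy denominators. Analyticity then fixes the real part. The outcome, Eq.~(\ref{eq:main}) with Eqs.~(\ref{eq:Lop}) and (\ref{eq:W}), holds at fixed angle and includes all inelastic intermediate states.

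Several ingredients are borrowed. The sum of Coulomb phases over constituents is Glauber's, and has been applied to two-photon exchange near the forward direction~\cite{glauber}. Photons on different quarks were considered for inclusive spin asymmetries in Ref.~\cite{metz}. Fixed-$t$ dispersion relations for two-photon exchange are due to Borisyuk and Kobushkin~\cite{BK08}. Our proof of analyticity follows Radyushkin's analysis of double distributions~\cite{rad97}, which is also the basis of dispersion relations in the skewness~\cite{skew}. The idea that phases determine logarithms appears in Refs.~\cite{phases}. What is new here is the wave function formula for the soft-photon amplitude at fixed angle, real part included, and its consequences.

Section~\ref{sec:obs} defines the amplitudes and states the factorization formula that we assume. Section~\ref{sec:soft} derives the discontinuity and the sum rule. Section~\ref{sec:embed} expresses them through wave functions and adds the hard photons. Section~\ref{sec:res} evaluates the result, and Section~\ref{sec:end} gives conclusions and limitations. The Appendix checks the method against a direct two-loop calculation.

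\section{Elastic scattering amplitudes and observables}
\label{sec:obs}

We consider $e^-(k)+N(p)\to e^-(k')+N(p')$ for a massless electron and a nucleon of mass $M$ and charge $Z$. We work at $s,\,-u,\,Q^2\gg\Lambda^2$, where $\Lambda$ is a hadronic scale. The convenient angular variables are
\be
\rho=e^{2y}=\frac{k\cdot p}{k\cdot p'}=\frac{s-M^2}{M^2-u},\qquad
\xi=\tanh y=\frac{Q^2}{s-u},\qquad L=2y-i\pi .
\ee
For $M^2\ll Q^2$ one has $\xi^2=(1-\varepsilon)/(1+\varepsilon)$. In the Breit frame, $k$ and $k'$ have the same momentum $k_T$ transverse to the nucleon axis, and the replacement $k\to k'$ sends $y\to-y$.

The cross section at leading power involves only the amplitudes that conserve the nucleon helicity. Let $G_M+A$ be the effective form factor for the transverse current in the scattering plane, and $G_M+C$ the one for the current normal to it. These are the $A$ and $C$ of Ref.~\cite{ABCCV}. The relative correction to the cross section and the longitudinal recoil polarization are
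\be
\delta_{2\gamma}=\frac{(1+\varepsilon){\cal R}(A)+(1-\varepsilon){\cal R}(C)}{G_M},\qquad
\frac{P_l}{P_l^{1\gamma}}=1+\varepsilon\,\frac{{\cal R}(C-A)}{G_M},
\label{eq:obs}
\ee
where ${\cal R}$ denotes the real part.

Our starting point is the result of Sec.~3 of Ref.~\cite{KV13}. At leading power the two-photon amplitude is the sum of
\begin{enumerate}
\item the hard-spectator term of Refs.~\cite{hardspec};
\item a hard two-photon coefficient times the soft-spectator form factor of the active quark;
\item the one-photon hard vertex, with a soft photon exchanged between the hadronic system and light-like Wilson lines along $k$ and $k'$.
\end{enumerate}
The first term is known and simply adds to what follows. From here on $A$ and $C$ denote the sum of the other two.

Let $G^q$ be the soft-spectator form factor for an active quark of flavor $q$ and charge $e_q$, and define
\be
G=\sum_q e_q G^q,\qquad F=\sum_q e_q^2\,G^q .
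\ee
Active antiquarks may be included in the sums with their own charges. The form factor $F$ also enters wide-angle Compton scattering~\cite{KV13}.

The hard vertex is $j^\mu=\bar q\gamma^\mu q$, taken between quarks collinear to $p$ and $p'$. Only its transverse components survive at leading power, and between such spinors $\gamma_T^i\gamma_5=\pm i\epsilon^{ij}\gamma_T^j$. The component in the scattering plane is thus measured by $k\cdot j$, and the normal component by $k\cdot j_5$, where $j_5^\mu=\bar q\gamma^\mu\gamma_5q$. These are the ``good'' currents of the light front defined by $k$, and they give $A$ and $C$ respectively. Because $k'_T=k_T$, the same holds with $k'$ in place of $k$. Without the second photon both currents give $G^q$, since angular momentum conservation makes the quark helicity equal to that of the nucleon.

\section{The soft-photon amplitude}
\label{sec:soft}

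Let $j$ stand for either good current, attached to an open quark line, and let $J^\nu$ be the full electromagnetic current. We give the photon a small mass $\lambda$. Expanding the Wilson lines to order $e^2$ gives
\be
S=E_+(k')-E_-(k),\qquad
E_\pm(k)=e^2\!\int\!\frac{d^4l}{(2\pi)^4}\,
\frac{k_\nu{\cal J}^\nu(l)}{(l^2-\lambda^2+i0)(k\cdot l\pm i0)},
\label{eq:E}
\ee
with
\be
{\cal J}^\nu(l)=\int d^4z\,e^{-il\cdot z}\,\langle p'|T\,J^\nu(z)\,j(0)|p\rangle .
\ee
Since $j$ is neutral, $l_\nu{\cal J}^\nu=0$. This cancels the divergence at $l\parallel k$ when all attachments of the photon are summed. The ultraviolet divergence is regulated dimensionally and subtracted at a scale $\mu$.

Between Breit-frame states of equal helicity, the angular momentum along the axis changes by one unit. The matrix elements are therefore $\bar u(p')\gamma\cdot k\,u(p)$, or its axial analog, times a scalar function. We remove the spinor factor and keep the same names. The scalar function is homogeneous of degree zero in $k$, so at fixed $Q^2$ it depends only on $\rho$. The two amplitudes $S$ so defined are linear combinations of the $g_1$ and $g_3$ of Ref.~\cite{KV13}.

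\subsection{Analyticity}

In position space the photon ends at the point $z=\tau k$ of the electron line. Take any graph, and regard its Schwinger parameters as resistances. The loop integrals are Gaussian. Because $z^2=0$, all dependence on $z$ has the form~\cite{rad97}
\be
(\mbox{polynomial in }z)\times\exp\left[\,iz\cdot(\omega'p'-\omega p)\right].
\ee
Here $\omega$ is the fraction of a current, injected at the incoming nucleon vertex, that leaves through $z$ when the points $z$ and $0$ are both grounded. The fraction $\omega'$ is defined in the same way for the outgoing vertex. Hence $0\le\omega,\omega'\le1$.

The integral over $\tau$ produces powers of $1/(\omega'-\omega\rho\pm i0)$. The polynomial gives no other singularity at nonzero $\rho$, since after the spinor factor is removed it depends only on $k\cdot p$, $k\cdot p'$, and $k_T^2$, and $k_T^2$ is quadratic in the first two. The integration measure does not involve $k$. It follows, to all orders in the strong coupling, that
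\be
E_\pm=E(\rho\mp i0),
\ee
with one function $E(\rho)$ that is analytic off the positive real axis. The argument concerns the integrand, so it also applies to the soft-spectator region of each graph separately.

\subsection{The discontinuity}

Choose light-front coordinates with $a^+=k\cdot a$ and $a\cdot b=a^+b^-+a^-b^+-a_\perp\cdot b_\perp$. Then $\xi=(p^+-p'^+)/(p^++p'^+)$ is the usual skewness.

The difference $E_+-E_-$ contains $-2\pi i\,\delta(l^+)$. At $l^+=0$ the photon propagator is $-1/(l_\perp^2+\lambda^2)$, which does not depend on $l^-$. The $l^-$ integral therefore sets $z^+=0$. Good currents commute at equal $z^+$, so the time ordering can be dropped. In terms of the transverse charge density ${\cal Q}(\bb)=\int dz^-J^+(0,z^-,\bb)$, we find
\ba
E_+-E_-&=&ie^2\int\frac{d^2l_\perp}{(2\pi)^2}\int d^2b\;
\frac{e^{il_\perp\cdot\bb}}{l_\perp^2+\lambda^2}\,
\langle p'|{\cal Q}(\bb)\,j(0)|p\rangle\;=\;i\alpha\,\Phi(y),\nonumber\\
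\Phi(y)&\equiv&2\int d^2b\;K_0(\lambda b)\,\langle p'|{\cal Q}(\bb)\,j(0)|p\rangle .
\label{eq:Phi}
\ea
The sum over excited states has now been carried out.

Hermiticity gives $\Phi(-y)=\Phi(y)^*$. Only the even part, which is the real part, will be needed, and from now on $\Phi$ denotes that part.

\subsection{A sum rule for the real part}

For complex $\zeta$ in the strip $0<{\rm Im}\,\zeta<\pi$, define $S(\zeta)=E(e^{-2\zeta})-E(e^{2\zeta})$. This function is analytic, and its value on the lower edge is the physical amplitude of Eq.~(\ref{eq:E}). It satisfies
\be
S(i\pi-\zeta)=-S(\zeta),\qquad S(y)-S(y+i\pi)=2i\alpha\,\Phi(y).
\label{eq:cross}
\ee

We integrate $S(\zeta')\coth(\zeta'-\zeta)$ around the rectangle with vertical sides at ${\cal R}\,\zeta'=\pm y_0$. Here $y_0>y$ lies within the physical range $\sinh y_0\le Q/2M$. The kernel has period $i\pi$, so the horizontal sides combine by the second relation in Eq.~(\ref{eq:cross}). The vertical sides combine by the first. Using
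\be
\coth(\zeta'-y)-\coth(\zeta'+y)=\frac{2\sinh2y}{\cosh2\zeta'-\cosh2y},
\ee
and changing variables to $\xi'=\tanh y'$, with $\xi_0=\tanh y_0$, we obtain
\ba
S(y)&=&\frac{\alpha}{\pi}\int_0^{\xi_0}d\xi'\,\frac{2\xi\,\Phi(\xi')}{\xi'^2-\xi^2-i0}+S_{\rm rem},\nonumber\\
S_{\rm rem}&=&\frac{\sinh2y}{\pi}\int_0^\pi d\theta\,
\frac{S(y_0+i\theta)}{\cosh(2y_0+2i\theta)-\cosh2y}.
\ea

The function $-(\alpha/\pi)\Phi_0L$ obeys Eq.~(\ref{eq:cross}) with a constant $\Phi_0$. We may subtract it from $S$ before applying the sum rule. With $\Phi_0$ equal to $\Phi(\xi)$ at the physical point, this gives
\be
S=-\frac{\alpha}{\pi}\,{\cal L}[\Phi]+S_{\rm rem},\qquad
{\cal L}[\Phi]\equiv L\,\Phi(\xi)-\int_0^{\xi_0}d\xi'\,2\xi\,
\frac{\Phi(\xi')-\Phi(\xi)}{\xi'^2-\xi^2}.
\label{eq:Lop}
\ee
The divergences of $S$ are proportional to $L$, so they no longer appear in the remainder. Let $S_{\max}$ be the largest modulus of the subtracted amplitude on the vertical side. The denominator in $S_{\rm rem}$ is smallest at $\theta=0$, so
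\be
|S_{\rm rem}|\le S_{\max}\,\frac{\sinh2y}{\cosh2y_0-\cosh2y}.
\label{eq:bound}
\ee

Equations~(\ref{eq:Phi}), (\ref{eq:Lop}), and (\ref{eq:bound}) involve no expansion in $1/Q$. To estimate the remainder we use power counting. The eikonal vertex has degree zero in $k$, so the region analysis of Ref.~\cite{KV13} makes $S$ of order $\alpha G^q$, up to logarithms, for complex $\zeta$ as for real $y$. We choose $e^{2y_0}\sim Q/\Lambda$. Then $S_{\rm rem}$ is of relative order $\Lambda/Q$ at fixed angle, like the other power corrections, and we drop it. No subtraction constant remains, and no continuation of $\Phi$ to unphysical angles is needed.

\section{The wave function representation}
\label{sec:embed}

Spectators with momenta of order $\Lambda$ carry a fraction $1-x\sim(\Lambda/Q)\cosh y$ of the average plus momentum $P^+=(p^++p'^+)/2$. Our choice of $y_0$ keeps them in the region $x>\xi$. There $j$ removes a quark at $\bb=0$ and puts it back, with no change in the number of partons.

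The commutator $[{\cal Q}(\bb),\bar q(0)]=e_q\,\delta^2(\bb)\,\bar q(0)$ gives, for $\Gamma=\gamma^+$ or $\gamma^+\gamma_5$,
\be
{\cal Q}(\bb)\,\bar q\,\Gamma q=e_q\,\delta^2(\bb)\,\bar q\,\Gamma q+\bar q\,\Gamma\,{\cal Q}(\bb)\,q .
\label{eq:split}
\ee
The first term is the soft photon on the active quark. In it, $2K_0(0)$ is replaced by its renormalized value $\ln(\mu^2/\lambda^2)$.

The second term is the cat's ears. In it ${\cal Q}(\bb)$ acts on the spectators, and it is diagonal in their transverse positions $\bb_j$. Their charges add up to $Z-e_q$, and $2K_0(\lambda b)\to-\ln(\lambda^2b^2e^{2\gamma_E}/4)$ for small $\lambda$. Hence, for $i=A,C$,
\be
\Phi^q_i=e_qG^q\ln\frac{\mu^2}{\lambda^2}+(Z-e_q)\,G^q\ln\frac{Q^2}{\lambda^2}-W_i^q(\xi).
\label{eq:Phisplit}
\ee

To write down $W_i^q$ we use the impact parameter form of the overlap representation, Eq.~(29) of Ref.~\cite{diehl}. Let $\psi(\beta_j,\bb_j)$ be the light-front wave function of a nucleon of helicity $+\frac12$, with the active quark at the origin and spectator momentum fractions $\beta_j$. Light-front and Breit-frame helicities agree at leading power. With normalization factors absorbed in $\psi$, define
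\be
\langle f\rangle^q={\cal R}\sum_{\rm Fock}\int\prod_j\frac{dx_j}{x_j}\,d^2b_j\;
\psi^*\Big(\frac{x_j}{1-\xi},\bb_j\Big)\,\psi\Big(\frac{x_j}{1+\xi},\bb_j\Big)\,
e^{i{\bf D}\cdot\sum_jx_j\bb_j}\,f ,
\label{eq:overlap}
\ee
where ${\bf D}^2=Q^2/(1-\xi^2)$. Then $G^q=\langle1\rangle^q$, and
\be
W_A^q=\Big\langle\sum_je_j\ln\frac{Q^2b_j^2e^{2\gamma_E}}{4}\Big\rangle^q,\qquad
W_C^q=\Big\langle2h_q\sum_je_j\ln\frac{Q^2b_j^2e^{2\gamma_E}}{4}\Big\rangle^q,
\label{eq:W}
\ee
where $h_q$ is the helicity of the active quark.

We next add the term with two hard photons. The box diagrams on a free massless quark~\cite{nie} are given in Sec.~III of Ref.~\cite{ABCCV} in terms of amplitudes $\tilde f_1$ and $\tilde f_3$. The combinations that enter $A$ and $C$ are $\tilde f_1-su\tilde f_3/(s-u)$ and $\tilde f_1$. They equal $(\alpha/\pi)[L\ln(\lambda^2/Q^2)+h_i]$, with
\ba
h_A&=&-\frac{Q^2(\ell_s+\ell_u)}{2(s-u)}+\frac{Q^2}{4}\left[\frac{\ell_u^2+\pi^2}{s}-\frac{\ell_s^2+\pi^2}{u}\right],\nonumber\\
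h_C&=&\frac L2+\frac{s-u}{4}\left[\frac{\ell_s^2+\pi^2}{u}+\frac{\ell_u^2+\pi^2}{s}\right],
\ea
where $\ell_s=\ln(s/Q^2)-i\pi$ and $\ell_u=\ln(-u/Q^2)$.

A free quark has no spectators, so by Eqs.~(\ref{eq:Lop}) and (\ref{eq:Phisplit}) its soft amplitude is $(\alpha/\pi)L\ln(\lambda^2/\mu^2)$ in the same normalization. The hard coefficient is the difference, $(\alpha/\pi)[L\ln(\mu^2/Q^2)+h_i]$, and it multiplies $F$. Adding $\sum_qe_qS^q_i$, we find that $\mu$ cancels. With $W_i=\sum_qe_qW_i^q$,
\ba
A&=&\frac{\alpha}{\pi}\left\{ZG\,L\ln\frac{\lambda^2}{Q^2}+F\,h_A+{\cal L}[W_A]\right\},\nonumber\\
C&=&\frac{\alpha}{\pi}\left\{ZG\,L\ln\frac{\lambda^2}{Q^2}+F\,h_C+{\cal L}[W_C]\right\}.
\label{eq:main}
\ea
This is our main result. The first term is the infrared divergence required by the low energy theorem, and it contributes the Maximon-Tjon correction $\delta_{\rm MaTj}$~\cite{MT00} to the cross section. The second is the same-quark term. The third is the finite part of the cat's ears.

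\section{Results}
\label{sec:res}

In this section we take the form factor to be dominated by soft spectators, $G=G_M$, as is done in Ref.~\cite{ABCCV}.

\subsection{Comparison with the handbag approximation}

Reference~\cite{ABCCV} removes $(\alpha/\pi)L\ln(\lambda^2/\mu_s^2)$ from the quark amplitude, where $\ln\mu_s^2=\ln\sqrt{-su}-i\pi/2$, and restores it with the charge of the nucleon. At $x=1$ this amounts to the replacement
\be
{\cal R}\,{\cal L}[W_i]\;\to\;(ZG-F)\left[2y\ln\frac{Q^2}{\sqrt{-su}}+\frac{\pi^2}{2}\right].
\label{eq:handbag}
\ee
This treats the spectators as if they were within a distance $1/Q$ of the active quark. In the soft-spectator region they are much farther away. The difference is of leading power, and is enhanced by $\ln(Q/\Lambda)$.

The replacement also leaves $\delta_{2\gamma}-\delta_{\rm MaTj}\to\pi\alpha(Z-F/G)$ as $\varepsilon\to1$, whereas the dispersion relations of Ref.~\cite{BK08} require zero. In Eq.~(\ref{eq:main}) the real parts of $h_A$ and ${\cal L}[W_i]$ vanish in this limit, so the cat's ears remove the discrepancy.

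\subsection{Dependence on $\varepsilon$}

Suppose that the wave function has the endpoint scaling that underlies the Drell-Yan-West relation~\cite{DYW},
\be
\psi(\beta_j,\bb_j)\to\bar\beta^{\,n}\,\psi_0(\beta_j/\bar\beta,\bb_j),\qquad
\bar\beta=\sum_j\beta_j\to0 .
\ee
Write $x_j=\bar x\,\eta_j$ with $\sum_j\eta_j=1$, and let $\kappa=\bar x|{\bf D}|$. In Eq.~(\ref{eq:overlap}) the two factors $\bar\beta^{\,n}$ multiply to $(\kappa/Q)^{2n}$, and the phase is $\kappa\,\hat{\bf D}\cdot\sum_j\eta_j\bb_j$. The measure is $d\kappa/\kappa$ times a measure on the $\eta_j$ and $\bb_j$. The skewness has dropped out of the integrand.

If the $\kappa$ integrals converge, $W_i$ is therefore independent of $\xi$, and
\be
{\cal L}[W_i]=W_i\,\Big(\ln\frac{s}{-u}-i\pi\Big).
\label{eq:const}
\ee
The two unknown functions of angle have become two numbers at each $Q^2$.

If in addition the leading quark carries the helicity of the nucleon~\cite{FJ}, then $W_C=W_A$. The cat's ears then cancel in $P_l$, and Eq.~(\ref{eq:obs}) gives
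\be
\frac{P_l}{P_l^{1\gamma}}=1+\frac{\alpha}{\pi}\,\varepsilon\,\frac FG\,{\cal R}(h_C-h_A).
\ee

In perturbative QCD the soft convolution has a logarithmic rapidity divergence~\cite{kivel}, so that $G^q=K^q\ln(Q/\Lambda)+{\rm const}$. Equation~(\ref{eq:main}) still applies, and a scaling argument at lowest order in $\alpha_s$ shows how Eq.~(\ref{eq:const}) changes. The large-$\kappa$ tail is shared equally by spectators collinear to $p$ and to $p'$. These two tails merge with the hard-spectator term at $\kappa\propto Qe^{y}$ and $\kappa\propto Qe^{-y}$. In each the only scale for $b_j$ is $1/\kappa$, so the logarithm in Eq.~(\ref{eq:W}) averages to $(Z-e_q)\ln(Q^2/\kappa^2)$ plus a constant. Integrating over $\kappa$ gives $W^q(y)=W^q(0)-(Z-e_q)K^qy^2$. The polynomial solution of Eq.~(\ref{eq:cross}) is then
\be
{\cal L}[W^q]=W^q(0)\,L-(Z-e_q)K^q\,\frac{L^3+\pi^2L}{12}.
\ee
The extra term is fixed by the rapidity logarithm of the form factor. It is smaller than the first, since $W^q(0)\simeq(Z-e_q)K^q\ln^2(Q/\Lambda)$.

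\subsection{Gaussian wave functions}

The Gaussian GPD of Ref.~\cite{ABCCV}, with width parameter $\sigma$, corresponds to wave functions proportional to $\exp(-a^2\sum k_{\perp i}^2/x_i)$ with $a^2=1/(2\sigma)$~\cite{DFJK}. For these the transverse integrals in Eq.~(\ref{eq:W}) can be done for any number of partons.

Let ${\bf B}=\sum_jx_j\bb_j$, $g=\cosh2y$, and $X=1-g\sum_jx_j$. The transverse part of the integrand in Eq.~(\ref{eq:overlap}) is
\be
\exp\left[-\frac{\sum_jx_jb_j^2-g{\bf B}^2}{2a^2(1-\xi^2)}+i{\bf D}\cdot{\bf B}\right].
\ee
Integrating over all positions except $\bb_j$ leaves $\exp(-b_j^2/c_j+i\boldsymbol{\kappa}_j\cdot\bb_j)$, with
\be
c_j=2a^2(1-\xi^2)\,\frac{X+gx_j}{x_jX},\qquad
\boldsymbol{\kappa}_j=\frac{x_j\,{\bf D}}{X+gx_j}.
\ee
With a weight of this form, the normalized average of $(b^2)^\nu$ is $c^\nu\,\Gamma(1+\nu)\,{}_1F_1(-\nu;1;z)$, where $z=\kappa^2c/4$. Its derivative at $\nu=0$ gives
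\be
\overline{\ln b^2}=\ln c+\ln z-{\rm Ei}(z).
\label{eq:gauss}
\ee

The logarithm for spectator $j$ in Eq.~(\ref{eq:W}) is thus replaced by
\be
w_j=\ln(1-\xi^2)+2\ln\frac{a^2Q^2}{2X}+2\gamma_E-{\rm Ei}(z_j),\qquad
z_j=\frac{a^2Q^2\,x_j}{2X(X+gx_j)} .
\label{eq:wj}
\ee
For example, $\sigma=0.8$~GeV$^2$, $Q^2=5$~GeV$^2$, $\xi=0$, $x=0.6$, and $x_j=0.2$ give $z_j=0.65$ and $w_j=2.1$. Equation~(\ref{eq:wj}) should not be used at large $z_j$. The growth of ${\rm Ei}$ there comes from a second photon that carries a finite share of the momentum transfer and is no longer soft.

\subsection{Cross section}

For the proton we use Eq.~(\ref{eq:const}) with $W_A=W_C\equiv(G-F)\,w$. The number $w$ is a charge-weighted average of $\ln(Q^2b^2e^{2\gamma_E}/4)$. It is positive at large $Q^2$, where it grows as $\ln(Q^2/\Lambda^2)$. With $R=F/G$, Eqs.~(\ref{eq:obs}) and (\ref{eq:main}) give
\be
\delta_{2\gamma}-\delta_{\rm MaTj}=\frac{\alpha}{\pi}\left[R\,h(\varepsilon)+2(1-R)\,w\,\ln\frac{s}{-u}\right],
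\label{eq:delta}
\ee
where $h=(1+\varepsilon){\cal R}h_A+(1-\varepsilon){\cal R}h_C$.

In units where $Q^2=1$,
\be
2(s^2+u^2)\,h=(s+|u|)\left(\ln^2s+\ln^2|u|+\pi^2\right)-2|u|\ln s-2s\ln|u| .
\ee
Applying $2t\le t^2+1$ to the last two logarithms shows that the right-hand side is at least $(\pi^2-1)(s+|u|)$. Hence $h>0$. For $0\le R\le1$ and $w\ge0$, the correction (\ref{eq:delta}) is then nonnegative at every $\varepsilon$, and it vanishes at $\varepsilon=1$. The Rosenbluth data call for a correction that rises toward $\varepsilon=1$.

For valence quarks, isospin symmetry gives $R=1+2G_M^n/(3G_M^p)$, which is $0.54$ if the form factors are in the ratio of the magnetic moments. Table~\ref{tab} evaluates the formulas for this $R$ and for $w=2$, the size suggested by Eq.~(\ref{eq:wj}). The cat's ears are about 80\% of the same-quark term.

\begin{table}[h]
\caption{Contributions to $\delta_{2\gamma}$ in percent, for $R=0.54$, $w=2$, and massless kinematics. The entries illustrate the closed formulas and are not a fit.}
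\label{tab}
\begin{tabular}{lcccc}
\hline\hline
$\varepsilon$ & 0.2 & 0.5 & 0.8 & $\to1$\\
\hline
Same-quark term in Eq.~(\ref{eq:delta}) & 1.14 & 0.68 & 0.37 & 0\\
Cat's ears in Eq.~(\ref{eq:delta}) & 0.98 & 0.56 & 0.30 & 0\\
Conversion to the Mo-Tsai convention & $-1.11$ & $-0.21$ & 0.11 & 0\\
\hline
Handbag substitute for the cat's ears, Eq.~(\ref{eq:handbag}) & 1.56 & 1.15 & 1.00 & 1.05\\
\hline\hline
\end{tabular}
\end{table}

Data are usually corrected following Mo and Tsai~\cite{MoTsai}. At high energy this convention adds $(2\alpha/\pi)\ln(s/|u|)\ln(\sqrt{-su}/Q^2)$ to Eq.~(\ref{eq:delta}), as shown in the third row. The total then changes by $(0.45-0.34\,w)\%$ between $\varepsilon=0.2$ and $0.8$. For any $w\ge0$ this falls far short of the several percent required.

The handbag formula at $x=1$, which is the sum of the first, third, and fourth rows, has no positive slope either. The slope found in Ref.~\cite{ABCCV} therefore comes from terms of higher power, such as the $x$ dependence of the hard amplitude.

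\section{Conclusions}
\label{sec:end}

We have expressed the cat's ears contribution to two-photon exchange through the light-front wave functions of the nucleon. This determines the two functions left unknown in Ref.~\cite{KV13}, and replaces the infrared prescription of Ref.~\cite{ABCCV} by a calculation. The same wave functions now give the form factor, the same-quark term, and the cat's ears, with no further input. The cat's ears are of leading power and logarithmically enhanced, and they restore the correct limit at $\varepsilon=1$.

The discontinuity formula and the sum rule hold to all orders in the strong coupling. Equation~(\ref{eq:main}) also relies on the factorization of Ref.~\cite{KV13}, including its separation of soft from hard spectators, and on power counting for the remainder in Eq.~(\ref{eq:bound}). Its hard coefficient is of lowest order in $\alpha_s$. We have not treated the helicity-flip amplitude, which is needed for the transverse and normal polarizations.

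Power corrections may well be large at a few GeV$^2$, so Table~\ref{tab} is not a prediction for the existing data. It does show, under the assumptions of Sec.~\ref{sec:res}, that the leading-power soft-spectator mechanism does not reconcile the two measurements of $G_E/G_M$. A partonic explanation has to come from hard spectators or from power corrections.

\appendix
\section{A two-loop check}

We compare Eqs.~(\ref{eq:Phi}) and (\ref{eq:overlap}) with a covariant calculation. A massless scalar ``nucleon'' couples at a point vertex to two massive scalars, an active one and a spectator of charge $e_s$. The hard vertex is $\phi^\dagger\phi$.

Give the incoming active line, the outgoing active line, and the spectator the Schwinger parameters $\alpha_1$, $\alpha_2$, and $\alpha_3$, with sum $\Delta$. The triangle graph has the weight
\be
d^3\alpha\;\Delta^{-2}\exp\Big(-z-\sum_i\alpha_im_i^2\Big),\qquad z=\frac{\alpha_1\alpha_2Q^2}{\Delta},
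\label{eq:weight}
\ee
and the mean spectator momentum is $r=(\alpha_1p+\alpha_2p')/\Delta$.

Attach the photon to the spectator at a point that divides the loop into lengths $a_1$ and $a_2=\Delta-a_1$, measured from the hard vertex. Thus $\alpha_1\le a_1\le\alpha_1+\alpha_3$. In Euclidean notation the exponent gains $-\Sigma\,l^2-2l\cdot v$, where
\be
\Sigma=\frac{a_1a_2}{\Delta},\qquad v=\frac{\alpha_1a_2\,p-\alpha_2a_1\,p'}{\Delta},\qquad
\frac{v^2}{\Sigma}=z,\qquad \frac{dv}{da_1}=-r .
\ee
The photon vertex is $2k\cdot r$ plus a multiple of $k\cdot l$. The second piece cancels the eikonal denominator, so it is independent of $k$ and drops out of $S$.

Let $s'$ be $\Sigma$ plus the Schwinger parameter of the photon. Because $k^2=0$, the Gaussian integral over $l$ sets $k\cdot l$ equal to its mean value $-k\cdot v/s'$. Also $k\cdot v\propto a_2(\rho-\rho')$, with $\rho'=\alpha_2a_1/(\alpha_1a_2)$. Up to terms independent of $k$, the weight (\ref{eq:weight}) is then multiplied by
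\be
E=-\frac{\alpha e_s}{2\pi}\int\frac{d\rho'}{\rho'-\rho}\,\varphi(\rho'),
\label{eq:direct}
\ee
where, for small $\lambda$,
\be
\varphi=\int_\Sigma^\infty\frac{ds'}{s'}\,e^{v^2/s'-\lambda^2(s'-\Sigma)}
=-\ln(\lambda^2\Sigma)-2\gamma_E-\ln z+{\rm Ei}(z).
\ee
This has the dispersive form of Sec.~\ref{sec:soft}, with discontinuity $i\alpha e_s\varphi(\rho)$.

For the light-front calculation, let $\beta=k\cdot r/k\cdot p$ and $\beta'=k\cdot r/k\cdot p'$. At $\rho'=\rho$ one has $a_1=\alpha_1/\beta$ and $a_2=\alpha_2/\beta'$. This point lies on the spectator line exactly when $\beta,\beta'\le1$, which is the region $x\ge|\xi|$.

The incoming wave function is an integral over $\alpha_1$ of $\exp[-\alpha_1(r_\perp-\beta p_\perp)^2/\beta]$ times a mass factor, and likewise for the outgoing one. Their overlap reproduces the weight (\ref{eq:weight}), since the $r_\perp$ integral gives a factor $1/\Delta$ and $|d\beta/\beta|=d\alpha_3/\Delta$. In impact parameter space their product is a Gaussian with
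\be
\frac1c=\frac{\beta}{4\alpha_1}+\frac{\beta'}{4\alpha_2}=\frac1{4\Sigma},\qquad
\kappa^2=\beta\beta'Q^2,\qquad \frac{\kappa^2c}{4}=z .
\ee
By Eq.~(\ref{eq:gauss}), the average of $2K_0(\lambda b)$ is $-\ln(\lambda^2\Sigma)-2\gamma_E-\ln z+{\rm Ei}(z)$, which is $\varphi$. The two calculations agree for all $Q^2$, $\xi$, and constituent masses, in the real part as well as the imaginary part.

\end{document}
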